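# Exact Asymptotics of Energy-Limited Joint Source–Channel Coding of a Scalar Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** One source sample is sent with limited energy over an additive white Gaussian noise channel of unlimited bandwidth. We prove that the minimal quadratic distortion equals $K\,\mathrm{ENR}^{-1/3}e^{-\mathrm{ENR}/3}\{1+o(1)\}$ as the energy-to-noise ratio ENR grows. This determines the polynomial factor left open by Burnashev's converse. The constant $K>0$ is the product of a functional of the source density, which we evaluate for uniform and Gaussian sources, and a universal constant given by a variational formula. We obtain $K\le 0.0336$ for a uniform source and $K\le 0.805$ for a Gaussian source, compared with the bounds $0.072$ and $3.53$ reported for analog pulse position modulation.

## I. Introduction

A battery-powered sensor that reports an occasional measurement has ample time and bandwidth but little energy, and it cannot wait to collect a long block of data. The standard model for this task is the transmission of a source over an additive white Gaussian noise (AWGN) channel subject only to an energy constraint.

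For long source blocks, separate source and channel coding is optimal, and the distortion decays like $e^{-2\mathrm{ENR}}$, where ENR is the energy-to-noise ratio [1]. A single sample behaves differently. Following earlier bounds [2], [3], Burnashev [4] proved that the optimal distortion of a uniform source satisfies

$$D^*\ge K_1\,\mathrm{ENR}^{-K_2}e^{-\mathrm{ENR}/3}\tag{1}$$

for large ENR, with unspecified constants $K_1,K_2$. Quantization followed by orthogonal signaling attains this exponent [3], [5], and Sevinç and Tuncel [6] optimized the quantizer. The best upper bounds that we know of are those of Lev and Khina [7], who used analog pulse position modulation (PPM) and obtained

$$D^*\le K\,\mathrm{ENR}^{-1/3}e^{-\mathrm{ENR}/3}\{1+o(1)\},\tag{2}$$

with $K=0.072$ for a uniform source and $K=3(13/8)^{1/3}\approx3.53$ for a Gaussian source. They asked for the optimal constants in (1). Indeed, (1) and (2) do not determine even the power of ENR.

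In this work we prove, for a class of densities $f$ that includes both sources, that

$$D^*=\frac34\Big(\frac{\pi}{2}\,\kappa\,\Lambda(f)\Big)^{1/3}\mathrm{ENR}^{-1/3}e^{-\mathrm{ENR}/3}\{1+o(1)\}.\tag{3}$$

Here $\Lambda(f)$ is the value of a logarithmic-energy problem, and $0<\kappa\le1/(16\pi)$ does not depend on the source. Like the constant in Zador's quantization theorem [8], $\kappa$ is defined by an optimization over finite point configurations. We do not determine its numerical value.

Our scheme is a hybrid digital–analog one (cf. [9]) with an additional low-energy layer, which makes the signals of distant source values negatively correlated. Our converse extends the two-point argument of Ziv and Zakai [10]. Its main step shows that, after discretization, every good scheme can be approximately decoded with less than a quarter of its energy. This allows exponentially many two-point bounds to be added without double counting.

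Sec. II states the problem and Sec. III proves (3). Sec. IV compares the constants, and Sec. V discusses what remains open. Three lemmas are proved in the appendices.

### A. Notation

Logarithms are natural, $H$ is entropy, and $Q$ is the standard Gaussian tail function. The letters $c,C$ denote positive constants that may change from line to line. For $u,v\ge0$ we write
$$u:v\triangleq \frac{uv}{u+v},\qquad 0:0\triangleq0.$$
This operation is increasing and subadditive in each argument, and $ua^2+vb^2\ge(u:v)(a+b)^2$. We set $g(u)\triangleq1/(2\cosh(u/2))$, so that $\int g=\pi$.

## II. Problem Statement

*Source.* The sample $x\in\mathbb R$ has a density $f$ that is continuous almost everywhere (a.e.) and satisfies $f(x)\le C(1+|x|)^{-7}$.

*Transmitter and channel.* The transmitter maps $x$ measurably to a waveform of energy at most $E$. The noise has two-sided spectral density $N_0/2$, and $\mathrm{ENR}\triangleq E/N_0$. After normalization, the output is

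$$y=s(x)+z,\qquad\|s(x)\|^2\le A\triangleq2\,\mathrm{ENR}\quad\text{for all }x,$$

where $z$ is standard white noise on an infinite-dimensional separable Hilbert space.

*Receiver and distortion.* The receiver forms $\hat x(y)$. We write $D(x)\triangleq\mathbb E[(x-\hat x)^2\mid x]$ and $D\triangleq\int f(x)D(x)\,dx$. The infimum of $D$ over all transmitters and receivers is $D^*$.

*Regime.* We let $A\to\infty$ and use the scales

$$\varepsilon\triangleq\tfrac14\sqrt{\pi/A}\;e^{-A/4},\qquad\sigma\triangleq\varepsilon^{1/3}.$$

In these terms, (3) reads $D^*/\sigma^2\to3(\kappa\Lambda(f)/4)^{1/3}$.

## III. Main Results

### A. The Two Constants

For a finite list $S$ of vectors, define

$$\mathcal H(S)\triangleq\mathbb E\Big[\Big(\sum_{s\in S}e^{\langle s,z\rangle-\|s\|^2/4}\Big)^{1/2}\Big].$$

This equals $1$ for a single vector, and removing a vector from $S$ lowers it by at most $1$. It is unchanged when all vectors are translated by the same $u$, as is seen by shifting $z$ by $u/2$.

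A *pattern* is a list $\mathbf a=(a_1,\dots,a_m)$ of vectors in a Euclidean space, with arbitrary length, dimension and norms. With $J$ uniform on $\{1,\dots,m\}$, put

$$v(\mathbf a)\triangleq\frac1{12}+\mathbb E\big[\operatorname{Var}(J\mid a_J+z)\big],\qquad h(\mathbf a)\triangleq\frac{\mathcal H(\mathbf a)}m,\qquad\kappa\triangleq\inf_{\mathbf a}v(\mathbf a)h(\mathbf a)^4.\tag{4}$$

For a bounded probability density $\mu$ with a finite first moment, let $\mathcal E(\mu)\triangleq\iint\log|x-x'|\,\mu(x)\mu(x')\,dx\,dx'$ and

$$\mathcal F_f(\mu)\triangleq4\mathcal E(\mu)-5\int\mu\log\frac{\mu}{f^{3/5}},\qquad\Lambda(f)\triangleq\sup_\mu e^{\mathcal F_f(\mu)}.\tag{5}$$

Both of our bounds rest on estimating how often two groups of signals are confused. Let $L_s(y)\triangleq e^{\langle s,y\rangle-\|s\|^2/2}$, and let $\mathbb E_0$ denote expectation under $y=z$. If $d=\|s-s'\|$, then $\sqrt{L_sL_{s'}}=e^{-d^2/8}L_{(s+s')/2}$. Hence, for $w,w'>0$ and bounded $\phi$,

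$$\mathbb E_0\big[(wL_s:w'L_{s'})\,\phi\big]=\sqrt{ww'}\,e^{-d^2/8}\,\mathbb E\Big[g\Big(\langle s-s',z\rangle+\log\frac w{w'}\Big)\,\phi\Big(\frac{s+s'}2+z\Big)\Big].\tag{6}$$

**Lemma 1.** *Let $S,S'$ be nonempty lists of at most $m$ vectors of squared norm $A\ge1$. Put $P=\sum_{s\in S}L_s$, $P'=\sum_{s'\in S'}L_{s'}$, and*
$$T=\mathbb E_0[wP:w'P'],\qquad B=\sqrt{ww'}\;\mathbb E_0\sqrt{PP'}.$$

*(a) There is a vector $b_S$, depending only on $S$, with $\|b_S\|\le\sqrt A/2$, such that*
$$B\ge\sqrt{ww'}\,e^{-A/4}\,\mathcal H(S)\mathcal H(S')\,e^{\langle b_S,b_{S'}\rangle}.$$

*(b) If $|\log(w/w')|\le R$, then $T\ge c_{m,R}A^{-1/2}B$.*

*(c) If $|\langle s,s'\rangle|\le R\le A/2$ for all $s\in S$ and $s'\in S'$, then $T\le C_mA^{-1/2}B$.*

*(d) If both conditions hold, then $\frac12T=\varepsilon e^{A/4}B\{1+o(1)\}$, uniformly for fixed $m$ and $R$.*

The proof is in App. A.

### B. Upper Bound on the Distortion

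A *design* has three components:

- a pattern $\mathbf a$ of some length $m$;
- a point density $\lambda$, which is a positive function with finitely many steps that equals $1$ outside a bounded interval;
- a *common layer* $b$, which is a bounded, a.e. continuous map from $\mathbb R$ to a separable Hilbert space.

Define

$$\alpha\triangleq\int\frac f{\lambda^2},\qquad\beta\triangleq\iint(x-x')^2\sqrt{f(x)\lambda(x)f(x')\lambda(x')}\;e^{\langle b(x),b(x')\rangle}dx\,dx'.$$

Let $M=M_0/\sigma$ with $M_0>0$ fixed. Divide each step of $\lambda$ into intervals $I_k$ of equal length $\ell_k=\{1+o(1)\}\,m/(M\lambda)$, and divide each $I_k$ into $m$ equal parts. If $x$ lies in the $j$th part of $I_k$, send

$$s_{kj}=\sqrt{A-\|a_j\|^2-4\|b_k\|^2}\;e_k+a_j^{(k)}+2b_k.\tag{7}$$

Here $e_k$ is a unit vector, $\mathbf a^{(k)}$ is a copy of $\mathbf a$, and $b_k$ is the value of $b$ at the midpoint of $I_k$. All the vectors $e_k$, all the copies, and the range of $b$ occupy mutually orthogonal subspaces. For large $A$, the signals are well defined and have squared norm $A$.

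**Proposition 1.** *For every design and a suitable $M_0$, the scheme (7) attains*
$$\limsup_{A\to\infty}D/\sigma^2\le3\big(v(\mathbf a)h(\mathbf a)^4\,\alpha\beta^2/4\big)^{1/3}.$$

*Proof.* Let $\bar f$ equal $f_k\triangleq\sup_{I_k}f$ on $I_k$. Then $f\le\bar f\le C(1+|x|)^{-7}$ and $\bar f\to f$ a.e. Use the conditional-mean receiver for the prior proportional to $\bar f$.

Put $w_k=f_k\ell_k/m$ and $P_k=\sum_jL_{s_{kj}}$. Let $\hat x_k\in I_k$ be the conditional mean given $y$ and $x\in I_k$. Under this prior and given $x\in I_k$, the mean square error of $\hat x_k$ is at most $(\ell_k/m)^2v(\mathbf a)$. The law of total variance gives

$$
\begin{aligned}
D&\le\sum_kf_k\ell_k\Big(\frac{\ell_k}m\Big)^2v(\mathbf a)+\frac12\sum_{k\ne l}\mathbb E_0\Big[\frac{w_kP_k\,w_lP_l}{\sum_iw_iP_i}(\hat x_k-\hat x_l)^2\Big]\\
&\le\frac{v(\mathbf a)\alpha+o(1)}{M^2}+\frac12\sum_{k\ne l}\operatorname{diam}(I_k\cup I_l)^2\,\mathbb E_0[w_kP_k:w_lP_l].
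\end{aligned}\tag{8}
$$

The vectors $s_{kj}-2b_k$, $j=1,\dots,m$, have squared norm $A-4\|b_k\|^2$. Up to a translation they converge to a copy of $\mathbf a$, uniformly in $k$. Noise components in orthogonal subspaces are independent, so for $k\ne l$,

$$
\begin{aligned}
\mathbb E_0\sqrt{P_kP_l}&=e^{-\|b_k-b_l\|^2/2}\,e^{-(2A-4\|b_k\|^2-4\|b_l\|^2)/8}\,\mathcal H(\mathbf a)^2\{1+o(1)\}\\
&=e^{-A/4+\langle b_k,b_l\rangle}\,m^2h(\mathbf a)^2\{1+o(1)\}.
\end{aligned}
$$

Also, $m\sqrt{w_k}=\ell_k\sqrt{Mf_k\lambda}\,\{1+o(1)\}$.

Divide the last term of (8) by $\varepsilon M$, and view it as the integral of a function that is constant on each $I_k\times I_l$. By Lemma 1(c), this function is at most $C(1+x^2)(1+x'^2)\sqrt{\bar f(x)\bar f(x')}$. It therefore has an integrable majorant, and it tends to zero a.e. on the set where $f(x)f(x')=0$. Elsewhere, Lemma 1(d) shows that it tends a.e. to $h(\mathbf a)^2$ times the integrand of $\beta$. Thus

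$$D/\sigma^2\le v(\mathbf a)\alpha/M_0^2+h(\mathbf a)^2\beta M_0+o(1).$$

Minimizing over $M_0$ completes the proof. ∎

The next lemma, proved in App. B, optimizes $\lambda$ and $b$.

**Lemma 2.** *(a) The supremum in (5) is finite and is attained by a density $\mu$ that satisfies*
$$\mu=\frac{f^{3/5}e^{8U/5}}{\mathcal Z},\qquad U(x)\triangleq\int\log|x-x'|\,\mu(x')\,dx',$$
*where $\mathcal Z$ is a normalizing constant.*

*(b) The infimum of $\alpha\beta^2$ over $\lambda$ and $b$ is at most $\Lambda(f)$.*

*(c) We have $\log\Lambda(f)=\lim_{n\to\infty}\frac5n\log\Xi_n$, where*
$$\Xi_n\triangleq\int_{\mathbb R^n}\prod_{i<j}|x_i-x_j|^{8/(5n)}\prod_if(x_i)^{3/5}\,dx_1\cdots dx_n.$$

Prop. 1 and Lemma 2(b) yield

$$\limsup_{A\to\infty}D^*/\sigma^2\le3\big(\kappa\Lambda(f)/4\big)^{1/3}.\tag{9}$$

### C. Lower Bound on the Distortion

By (6), two signals $s,s'$ are confused when $y$ resembles $(s+s')/2+z$. In that case $y-s/2$ resembles an observation of $s'$ at a quarter of its energy. If $s'$ can be located from this observation, then the confusions of $s$ with different competitors are nearly disjoint events. The following lemma, proved in App. C, provides the required decoder.

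**Lemma 3.** *Let $G\subseteq\{0,\dots,N-1\}$, and let $s_j$, $j\in G$, be arbitrary vectors. Suppose that some estimator $\hat J$ satisfies $\mathbb E[(j-\hat J(s_j+z))^2]\le\Delta$ for every $j\in G$. Then, for every integer $m\ge4$, there is a randomized decoder of $\lfloor j/m\rfloor$ from $\sqrt{6/25}\,s_j+z$ whose error probabilities, summed over $j\in G$, are at most $C_\Delta N/\sqrt{\log m}$. The constant $C_\Delta$ depends only on $\Delta$.*

**Proposition 2.** *We have $\kappa>0$ and $\liminf_{A\to\infty}D^*/\sigma^2\ge3(\kappa\Lambda(f)/4)^{1/3}$.*

*Proof.* Let $f_0\le f$ be a nonzero, nonnegative, finite combination of indicators of dyadic intervals, and let $\Omega=\{f_0>0\}$. Let $\mu_0$ be the density proportional to $f_0^{3/5}e^{8U/5}$, with $U$ from Lemma 2. Since $U$ is continuous, $\mu_0$ is bounded above and away from zero on $\Omega$.

Put $\Lambda_0=e^{\mathcal F_{f_0}(\mu_0)}$. Because $f$ is a.e. continuous, we may let $f_0\uparrow f$ a.e., and then $\Lambda_0\to\Lambda(f)$ by dominated convergence. It therefore suffices to prove the bound with $\Lambda_0$. After a translation, $\Omega\subset[0,\infty)$. In this proof, constants $c,C$ without subscripts depend only on $f$ and $f_0$.

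By (9), we need only consider schemes with $D\le C\sigma^2$. We may assume that $\|s(x)\|^2=A$, by appending a coordinate that the receiver ignores.

*Step 1: Discretization and decoding.* Fix small $\delta,\eta>0$, and let $\tau\in(\delta\sigma/2,\delta\sigma]$ be a power of two. For large $A$, the set $\Omega$ is a union of $N=|\Omega|/\tau$ intervals $[j\tau,(j+1)\tau)$. Averaging over a common offset gives equally spaced points $x_j$, one in each interval, such that

$$\sum_jw_jD(x_j)\le D,\qquad w_j\triangleq\tau f_0(x_j).$$

Write $s_j=s(x_j)$, $L_j=L_{s_j}$ and $d_{ij}=\|s_i-s_j\|$. By sufficiency, we may work in the span of the $s_j$.

By Markov's inequality, $D(x_j)\le\Delta\tau^2$ for all but $\eta N$ indices, where $\Delta=C/(\eta\delta^2)$. Apply Lemma 3 to these indices, which lie in $[0,CN)$, and use Markov's inequality again. For each $\xi>0$ we obtain:

- a power of two $m$, depending on $\delta,\eta,\xi$ but not on $A$;
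- a set $G_\xi$ that omits at most $2\eta N$ indices;
- a decoder of $\lfloor j/m\rfloor$ with error probability at most $\xi$ for every $j\in G_\xi$.

Let $q_{ij}(y)$ be the probability that this decoder outputs $\lfloor j/m\rfloor$ on the input
$$\tfrac{\sqrt{24}}5\,(y-s_i/2)+\tfrac15z',$$
where $z'$ is independent standard noise. Put $\psi_{ij}\triangleq\tau e^{-d_{ij}^2/8}/(1+d_{ij})$. We claim that for $i,j\in G_\xi$,

$$\mathbb E_0[w_iL_i:w_jL_j]\ge c\,\psi_{ij},\qquad\mathbb E_0\big[(w_iL_i:w_jL_j)(1-\min\{q_{ij},q_{ji}\})\big]\le C\xi\,\psi_{ij}.\tag{10}$$

The first bound follows directly from (6). For the second, note that at $y=(s_i+s_j)/2+z$ the decoder input is $\sqrt{6/25}\,s_j+\tilde z$, where $\tilde z=(\sqrt{24}\,z+z')/5$ is standard noise. Given $\tilde z$, the variable $\langle s_i-s_j,z\rangle$ is Gaussian with standard deviation $d_{ij}/5$. The conditional mean of the factor $g$ in (6) is thus at most $\min\{1/2,\,2\pi/d_{ij}\}$. Applying (6) with $\phi=1-q_{ij}$, and symmetrically with $\phi=1-q_{ji}$, proves the claim.

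*Step 2: The order of the distortion.* Let $G$ be a set of indices and let $X_i\subset\mathbb R$ be nonempty sets. Suppose that $\rho_{ij}(y)\ge0$ and $\sum_{j\in G}\rho_{ij}(y)\le1$. Then

$$\sum_{i\in G}w_i\,\mathbb E_0\big[L_i\operatorname{dist}(\hat x,X_i)^2\big]\ge\frac12\sum_{i,j\in G}\operatorname{dist}(X_i,X_j)^2\,\mathbb E_0\big[w_iL_i\rho_{ij}:w_jL_j\rho_{ji}\big].\tag{11}$$

To see this, insert the factor $\sum_j\rho_{ij}$ on the left, pair $(i,j)$ with $(j,i)$, and use $ua^2+vb^2\ge(u:v)(a+b)^2$.

Choose $\xi_0$ so that $C\xi_0\le c/2$ in (10). Denote the corresponding $m$ and $G_\xi$ by $m_0$ and $G_0$. Taking $X_i=\{x_i\}$ and $\rho_{ij}=q_{ij}/m_0$ in (11) gives

$$\sum_{i,j\in G_0}(x_i-x_j)^2\psi_{ij}\le Cm_0D.\tag{12}$$

Let $\gamma_{ij}=\langle s_i,s_j\rangle/4$, and let $\operatorname{Av}$ denote the average over distinct $i,j\in G_0$. Since $\psi_{ij}\ge c\tau\varepsilon e^{\gamma_{ij}}$ and $N^2\tau\varepsilon\ge c\sigma^2$,

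$$\operatorname{Av}\big[(x_i-x_j)^2e^{\gamma_{ij}}\big]\le Cm_0D/\sigma^2.\tag{13}$$

From $\|\sum_{i\in G_0}s_i\|^2\ge0$ we get $\operatorname{Av}\gamma_{ij}\ge-CA/N=-o(1)$. Moreover, $\operatorname{Av}\big|\log|x_i-x_j|\big|\le C$. Jensen's inequality in (13) now gives $D\ge c\sigma^2/m_0$. Comparing with (9) proves that $\kappa>0$.

We also have $\max\{\gamma_{ij},0\}\le(x_i-x_j)^2e^{\gamma_{ij}}+2\big|\log|x_i-x_j|\big|$. Together with (13) and the lower bound on $\operatorname{Av}\gamma_{ij}$, this yields

$$\operatorname{Av}|\gamma_{ij}|\le Cm_0.\tag{14}$$

*Step 3: Separating small and large errors.* Now take an arbitrary $\xi>0$, with its own $m$ and $q_{ij}$, and put $G=G_\xi\cap G_0$. Call $\mathcal C_k=\{j:\lfloor j/m\rfloor=k\}$ a *cell*, and let $I_k=[km\tau,(k+1)m\tau)$. For large $A$, the set $\Omega$ is a union of intervals $I_k$, on each of which $f_0$ has a constant value $f_k$.

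Let $v_k$ and $h_k$ be the values in (4) for the pattern $(s_j)_{j\in\mathcal C_k}$, so that $v_kh_k^4\ge\kappa$. Put $V_k\triangleq m\tau^3f_kv_k$. The conditional mean of $x_j$ given $y$ and $j\in\mathcal C_k$ lies in $I_k$. Expanding the square around it gives

$$D+\frac{\tau^2}{12}\ge\sum_kV_k+\sum_k\sum_{i\in\mathcal C_k}w_i\,\mathbb E_0\big[L_i\operatorname{dist}(\hat x,I_k)^2\big].\tag{15}$$

Let $W_k=\sum_{i\in\mathcal C_k\cap G}w_iL_i$. Apply (11) with $X_i=I_k$ and $\rho_{ij}=q_{ij}w_jL_j/W_l$ for $i\in\mathcal C_k\cap G$ and $j\in\mathcal C_l\cap G$. We have

$$
\begin{aligned}
w_iL_i\rho_{ij}:w_jL_j\rho_{ji}&\ge\frac{w_iL_i\,w_jL_j}{W_k+W_l}\min\{q_{ij},q_{ji}\}\\
&\ge\frac{w_iL_i\,w_jL_j}{W_k+W_l}-(w_iL_i:w_jL_j)\big(1-\min\{q_{ij},q_{ji}\}\big).
\end{aligned}
$$

Since $r_{kl}\triangleq\operatorname{dist}(I_k,I_l)\le|x_i-x_j|$, (10) and (12) bound the total contribution of the subtracted terms by $Cm_0\xi D$. Hence

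$$(1+Cm_0\xi)D+\frac{\tau^2}{12}\ge D_S+D_L,\tag{16}$$

where
$$D_S\triangleq\sum_kV_k,\qquad D_L\triangleq\frac12\sum_{k,l}r_{kl}^2\,\mathbb E_0[W_k:W_l].$$
Note that $m_0$ does not depend on $\xi$.

*Step 4: The constant.* Retain a cell if $v_k\le\eta^{-1/2}$ and $|\mathcal C_k\setminus G|\le m\sqrt\eta$. By (15), the average of the $v_k$ is at most $C/\delta^2$. Also, $G$ omits at most $4\eta N$ indices. The fraction of discarded cells is thus at most $C\sqrt\eta/\delta^2$, which we make small by the choice of $\eta$. From now on, $k$ and $l$ range over retained cells.

Let $S_k=(s_j)_{j\in\mathcal C_k\cap G}$ and $u_k=\sqrt{\tau f_k}\,\mathcal H(S_k)$. Since $h_k\ge\kappa^{1/4}\eta^{1/8}$,
$$\mathcal H(S_k)\ge m(h_k-\sqrt\eta)\ge\chi mh_k,\qquad\chi\triangleq1-\kappa^{-1/4}\eta^{3/8},$$
and $\chi>0$ for small $\eta$. Therefore

$$V_ku_k^4\ge\chi^4\kappa\,(m\tau)^5f_k^3.\tag{17}$$

By Lemma 1(a) and (b),

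$$\tfrac12\mathbb E_0[W_k:W_l]\ge\varepsilon\,\theta_{kl}\,u_ku_l\,e^{\langle b_{S_k},b_{S_l}\rangle},\qquad c_m\le\theta_{kl}\le1.$$

Fix a large $R$. By (14), all inner products between $S_k$ and $S_l$ are at most $R$ in absolute value, except for a fraction $Cm_0m^2/R$ of the pairs $k\ne l$. For the remaining pairs, Lemma 1(d) allows $\theta_{kl}=1-o(1)$.

Let $p_k$ be proportional to $\int_{I_k}\mu_0$, with $\sum_kp_k=1$. These weights are within constant factors of one another. Since $R$ is arbitrary, $\sum_{k\ne l}p_kp_l\log\theta_{kl}\to0$.

Apply Jensen's inequality to $D_S$ with the weights $p_k$. Apply it to $D_L$ with weights proportional to $p_kp_l$, on the pairs with $|k-l|\ge2$. This gives

$$
\begin{aligned}
\log D_S&\ge\sum_kp_k\log\frac{V_k}{p_k},\\
\log\frac{D_L}\varepsilon&\ge2\sum_{|k-l|\ge2}p_kp_l\log r_{kl}+2\sum_kp_k\log\frac{u_k}{p_k}+\Big\|\sum_kp_kb_{S_k}\Big\|^2-o(1).
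\end{aligned}
$$

In the second line we restored the pairs with $|k-l|\le1$ in the last two sums. This is harmless: their total weight is $O(m\tau)$, which is exponentially small, while all the logarithms and inner products involved are $O(A)$. Dropping the squared norm and using (17),

$$\log\frac{D_SD_L^2}{\varepsilon^2\chi^4\kappa}\ge4\sum_{|k-l|\ge2}p_kp_l\log r_{kl}-5\sum_kp_k\log\frac{p_k/(m\tau)}{f_k^{3/5}}-o(1).\tag{18}$$

The density equal to $p_k/(m\tau)$ on each retained $I_k$ is bounded by $C$. Its $L^1$ distance from $\mu_0$ is at most $C\sqrt\eta/\delta^2+o(1)$. As $\log|x-x'|$ is integrable on $\Omega^2$, the right side of (18) is at least $\log\Lambda_0-\eta'-o(1)$. Here $\eta'$ does not depend on $m$, and $\eta'\to0$ as $\eta\to0$ with $\delta$ fixed.

Finally, $D_S+D_L\ge3(D_SD_L^2/4)^{1/3}$, so (16) gives

$$(1+Cm_0\xi)\liminf_{A\to\infty}\frac D{\sigma^2}+\frac{\delta^2}{12}\ge3\Big(\frac{\chi^4e^{-\eta'}\kappa\Lambda_0}4\Big)^{1/3}.$$

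Let $\xi\to0$, then $\eta\to0$, and then $\delta\to0$. ∎

### D. The Optimal Distortion

**Theorem 1.** *For every source density as in Sec. II,*

$$\lim_{\mathrm{ENR}\to\infty}\mathrm{ENR}^{1/3}e^{\mathrm{ENR}/3}D^*=\frac34\Big(\frac\pi2\,\kappa\,\Lambda(f)\Big)^{1/3},$$

*where $0<\Lambda(f)<\infty$ and $0<\kappa\le1/(16\pi)$.*

*Proof.* In view of (9), Lemma 2(a) and Prop. 2, only the upper bound on $\kappa$ remains. Take the linear pattern $a_j=\gamma j\in\mathbb R$ with $\gamma>0$. Then $v(\mathbf a)\le\gamma^{-2}+1/12$, and

$$\mathcal H(\mathbf a)=\frac1{\sqrt{2\pi}}\int\Big(\sum_{j=1}^me^{-(u-\gamma j/2)^2}\Big)^{1/2}du.$$

The sum is at most $1+2\sqrt\pi/\gamma$. The integral outside $[0,\gamma m/2]$ is bounded independently of $m$. Letting $m\to\infty$ gives

$$\kappa\le\Big(\frac1{\gamma^2}+\frac1{12}\Big)\frac{\gamma^2(\gamma+2\sqrt\pi)^2}{64\pi^2},$$

which tends to $1/(16\pi)$ as $\gamma\to0$. ∎

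**Theorem 2.** *For the uniform density on a unit interval and the standard Gaussian density, respectively,*

$$\log\Lambda=5\int_0^1\Big[3\log\Gamma\Big(1+\frac{4u}5\Big)-\log\Gamma\Big(\frac{14+4u}5\Big)\Big]du\approx-5.854,$$

$$\log\Lambda=\log2\pi+\frac92\log\frac53+5\int_0^1\log\Gamma\Big(1+\frac{4u}5\Big)du\approx3.677.$$

*The limit in Theorem 1 is at most $0.0336$ for the former and at most $0.805$ for the latter.*

*Proof.* The Selberg and Mehta integrals [11] state that, for $\gamma>0$, the expectation of $\prod_{i<j}|x_i-x_j|^{2\gamma}$ over $n$ independent samples equals

$$\prod_{j=0}^{n-1}\frac{\Gamma(1+j\gamma)^2\,\Gamma(1+(j+1)\gamma)}{\Gamma(2+(n+j-1)\gamma)\,\Gamma(1+\gamma)}\qquad\text{and}\qquad\prod_{j=1}^n\frac{\Gamma(1+j\gamma)}{\Gamma(1+\gamma)}$$

for uniform and standard Gaussian samples, respectively. Set $\gamma=4/(5n)$, and in the Gaussian case rescale the variables in $\Xi_n$ by $\sqrt{5/3}$. Lemma 2(c) then gives the two formulas as limits of Riemann sums. By Theorem 1, the limiting constant is at most $\frac34(\Lambda/32)^{1/3}$. ∎

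*Remark 1.* The smallest valid $K_2$ in (1) is exactly $1/3$. For this value, the largest asymptotically valid $K_1$ is the limit in Theorem 1.

## IV. Numerical Comparison

The table lists values of $K$ in (2) for a uniform source. Our entries evaluate Prop. 1 and are rounded up. They are not simulations.

| Scheme | $vh^4$ | $\alpha\beta^2$ | $K$ |
|---|---|---|---|
| Analog PPM, as reported in [7] | – | – | 0.072 |
| $m=1$, $\lambda=1$, $b=0$ | $1/12$ | $1/36$ | 0.1154 |
| Linear patterns, $\lambda=1$, $b=0$ | $1/(16\pi)$ | $1/36$ | 0.0716 |
| $m=1$, optimized $\lambda$ and $b$ | $1/12$ | $\Lambda$ | 0.0542 |
| Linear patterns, optimized $\lambda$ and $b$ | $1/(16\pi)$ | $\Lambda$ | 0.0336 |

The last row improves on the bound of [7] by about 3.3 dB. For a Gaussian source the improvement is about 6.4 dB.

The second row is ordinary quantization with orthogonal signaling and a conditional-mean receiver. A separation-based transmitter therefore already attains the optimal polynomial factor, a point raised in [7]. This only requires keeping the prefactor of the Gaussian tail in the analysis.

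## V. Discussion and Future Research

Theorem 1 settles the order of the optimal distortion, the existence of its leading constant, and the dependence of that constant on the source. In particular, the ratio of the optimal distortions of two sources tends to $(\Lambda(f_1)/\Lambda(f_2))^{1/3}$. The schemes (7) come arbitrarily close to the optimal constant.

The value of $\kappa$ remains open. Our proof of positivity gives no useful numerical lower bound, and we do not claim that linear patterns are optimal. A formal expansion, which we have not made rigorous, suggests that slowly turning helical patterns do slightly better than $1/(16\pi)$.

Our results are asymptotic and give no rate of convergence. Bounds at moderate ENR and extensions to vector sources are natural next steps.

## Appendix A: Proof of Lemma 1

We work in the span of the signals.

*(a)* We use Hu's inequality [12]. For smooth convex functions $F,G$ of at most exponential growth, it states that
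$$\mathbb E[F(z)G(z)]\ge\mathbb EF\;\mathbb EG+\langle\mathbb E\nabla F,\mathbb E\nabla G\rangle.$$

The functions $F=\sqrt P$ and $G=\sqrt{P'}$ are log-convex. Define $b_S=\mathbb E\nabla F/\mathbb EF$. Its norm is at most $\sqrt A/2$, since $2\nabla\log F$ is a convex combination of the vectors in $S$.

Write $b=b_S$ and $\tilde F(z)=F(z+b)e^{-\langle b,z\rangle-\|b\|^2/2}$. This function is log-convex, hence convex. A shift of variables and Gaussian integration by parts give $\mathbb E\tilde F=\mathbb EF$ and $\mathbb E\nabla\tilde F=\mathbb E[(z-b)F(z)]=0$. By Hu's inequality,

$$\mathbb E[FG]=\mathbb E[\tilde F(z)G(z+b)]\ge\mathbb EF\cdot\mathbb EG(z+b).$$

Log-convexity and Jensen's inequality give
$$\mathbb EG(z+b)\ge\mathbb E\big[Ge^{\langle b,\nabla\log G\rangle}\big]\ge e^{\langle b,b_{S'}\rangle}\,\mathbb EG.$$
It remains to note that $\mathbb EF=e^{-A/8}\mathcal H(S)$, and similarly for $G$.

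*(b), (c)* The quantity $B/\sqrt{ww'}$ lies between the maximum and the sum of the at most $m^2$ numbers $e^{-\|s-s'\|^2/8}$. Likewise, $T$ lies between the maximum and the sum of the numbers $\mathbb E_0[wL_s:w'L_{s'}]$.

Take $\phi=1$ in (6). Under (b), the expectation on its right side is at least $ce^{-R/2}/(1+d)$, and $d\le2\sqrt A$. Under (c), it is at most $\sqrt{\pi/2}/d$, and $d\ge\sqrt A$.

*(d)* For $s\in S$ and $s'\in S'$, write $p=L_s/P$ and $p'=L_{s'}/P'$. Then $\sqrt{PP'}=\sum_{s,s'}\sqrt{L_sL_{s'}}\sqrt{pp'}$. As in (6), $B$ and $T$ are sums over $(s,s')$ of $\sqrt{ww'}e^{-d^2/8}$ times, respectively,

$$\mathbb E\sqrt{pp'}\qquad\text{and}\qquad\mathbb E\Big[\sqrt{pp'}\,g\Big(d\zeta+\log\frac{wp'}{w'p}\Big)\Big].\tag{19}$$

Here $y=(s+s')/2+z^\perp+\zeta n$, where $n=(s-s')/d$, $\zeta=\langle z,n\rangle$, and $d^2=2A+O(1)$. We compare the two expressions for each pair, regarding $p,p'$ as random functions of $\zeta$.

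We have $1/p(\zeta)=\sum_ae^{X_a+\zeta\langle a,n\rangle}$, where $a$ ranges over $S-s$ and $X_a=\langle a,(s+s')/2+z^\perp\rangle$. The equal norms give $\langle a,s\rangle=-\|a\|^2/2$. Thus $X_a$ is Gaussian with mean at most $R-\|a\|^2/4$ and variance at most $\|a\|^2$, and
$$|\langle a,n\rangle|\le\frac{\|a\|^2/2+2R}d.$$
In particular, $\mathbb Ee^{X_a/2}\le e^{R/2}$, so $\log p(0)$ is tight.

Let $\zeta$ be bounded. If $\|a\|^2\le A^{1/4}$, then $\zeta\langle a,n\rangle\to0$. Otherwise, $X_a+\zeta\langle a,n\rangle\to-\infty$ in probability. Hence $\log p(\zeta)-\log p(0)\to0$ in probability, uniformly over the configurations. The same statements hold for $p'$.

It follows that $\omega\triangleq\mathbb E\sqrt{p(0)p'(0)}$ is bounded away from zero, and that the first expression in (19) is $\omega+o(1)$. The second equals

$$\frac1{d\sqrt{2\pi}}\int e^{-u^2/(2d^2)}\,\mathbb E\Big[\sqrt{pp'}\,g\Big(u+\log\frac{wp'}{w'p}\Big)\Big]_{\zeta=u/d}\,du.$$

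Since $p,p'\le1$, the integrand is at most $g(u+\log(w/w'))\le e^{R/2}g(u)$. By dominated convergence, setting $\zeta=0$ and dropping the Gaussian factor changes the integral by $o(1)$. The resulting integral equals $\pi\omega$. Therefore $T/B=\sqrt{\pi/(4A)}\,\{1+o(1)\}$, as claimed. ∎

## Appendix B: Proof of Lemma 2

The maximizer is a thermal equilibrium measure of a logarithmic gas. Parts (a) and (c) are standard in that theory (see [13]). We include short proofs under our assumptions.

*(a)* Put
$$\omega(x)=f(x)^{3/5}(1+x^2)^{4/5},\qquad k(x,x')=-\log\frac{|x-x'|}{\sqrt{(1+x^2)(1+x'^2)}}.$$
Then $\omega\le C(1+|x|)^{-13/5}$, and $k$ is nonnegative and lower semicontinuous. Moreover,

$$-\tfrac15\mathcal F_f(\mu)=\mathcal G(\mu)\triangleq\tfrac45\iint k\,d\mu\,d\mu+\int\mu\log\frac\mu\omega.$$

On all probability measures, with the relative-entropy term infinite when $\mu\not\ll\omega$, the functional $\mathcal G$ is bounded below and weakly lower semicontinuous. It has tight sublevel sets and is finite at $\omega/\int\omega$. Thus it has a minimizer $\mu$.

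Let $\mu'$ be the density proportional to $\omega(x)\exp\big(-\frac85\int k(x,x')\,d\mu(x')\big)$. The integrals of $k$ against $\mu\otimes\mu'$ and $\mu'\otimes\mu'$ are finite, because $ue^{-u}$ is bounded for $u\ge0$ and $\mu'\le C\omega$. Convexity of relative entropy gives

$$0\le\mathcal G((1-\theta)\mu+\theta\mu')-\mathcal G(\mu)\le-\theta\int\mu\log\frac\mu{\mu'}+O(\theta^2)$$

as $\theta\downarrow0$. Hence $\mu=\mu'\le C\omega$. So $\mu$ is admissible in (5), and $\mu=\mu'$ is the stated equation. Substituting it into (5) yields

$$\Lambda(f)=\mathcal Z^5e^{-4\mathcal E(\mu)}.$$

*(b)* For $\eta\in(0,1)$, let $\ell_\eta(x,x')=\frac12\log((x-x')^2+\eta^2)$. Define $U_\eta$ and $\mathcal E_\eta$ from $\mu$ with $\ell_\eta$ in place of $\log|x-x'|$, and put $\mathcal Z_\eta=\int f^{3/5}e^{8U_\eta/5}$. We have $\log\eta\le U_\eta\le\log(1+|x|)+C$. By monotone convergence,

$$\mathcal Z_\eta^5e^{-4\mathcal E_\eta}\to\Lambda(f)\qquad\text{as }\eta\to0.\tag{20}$$

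We use a Schoenberg embedding [14]. Let $\phi_x(t)=e^{itx}-1$, an element of $L^2((0,\infty),e^{-\eta t}dt/t)$ regarded as a real Hilbert space. Then $\|\phi_x-\phi_{x'}\|^2=2\ell_\eta(x,x')-2\log\eta$. For $b(x)=\sqrt2\,\big(\phi_x-\int\phi_{x'}\,d\mu(x')\big)$, polarization gives

$$\langle b(x),b(x')\rangle=2\big[U_\eta(x)+U_\eta(x')-\mathcal E_\eta-\ell_\eta(x,x')\big].\tag{21}$$

With this $b$ and $\lambda=f^{1/5}e^{-4U_\eta/5}$, integrating over $\{f>0\}$, we get $\alpha=\mathcal Z_\eta$ and $\beta\le\mathcal Z_\eta^2e^{-2\mathcal E_\eta}$.

To obtain a design, set $b=0$ and $\lambda=1$ outside $[-r,r]$. This adds at most $o(1)$ to $\alpha$ and $\beta$ as $r\to\infty$, because $\lambda$ is bounded and $\int(1+x^2)\sqrt f<\infty$. On $[-r,r]$, approximate $\lambda$ from above, boundedly and a.e., by positive step functions. Now (20) proves (b).

*(c)* Jensen's inequality with respect to $\mu^{\otimes n}$ gives
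$$\log\Xi_n\ge\tfrac45(n-1)\mathcal E(\mu)-n\int\mu\log\frac{\mu}{f^{3/5}},$$
which proves the lower bound. By (21), the inequality $\|\sum_ib(x_i)\|^2\ge0$ reads
$$\sum_{i,j}\ell_\eta(x_i,x_j)\le2n\sum_iU_\eta(x_i)-n^2\mathcal E_\eta.$$
Hence $\Xi_n\le\eta^{-4/5}\big(\mathcal Z_\eta e^{-4\mathcal E_\eta/5}\big)^n$. Let $n\to\infty$ and use (20). ∎

## Appendix C: Proof of Lemma 3

Constants in this appendix depend only on $\Delta$. Put $t_0=2/9$ and $t_1=6/25$.

Let $J$ have any distribution on $G$, and let $Y_t=\sqrt t\,s_J+z$. Let $J'$ be a conditionally independent copy of $J$ given $Y_t$, and put $d=\|s_J-s_{J'}\|$. The function
$$\mathsf m(t)=\mathbb E\big\|s_J-\mathbb E[s_J\mid Y_t]\big\|^2=\tfrac12\mathbb Ed^2$$
is nonincreasing. The I-MMSE identity [15] states that $\frac d{dt}I(J;Y_t)=\frac12\mathsf m(t)$. Consequently,

$$t_0\,\mathsf m(t_0)\le2H(J),\qquad(t_1-t_0)\,\mathsf m(t_1)\le2H(J\mid Y_{t_0}).\tag{22}$$

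*Step 1: A two-point bound.* The full observation can be formed as $\sqrt t\,Y_t+\sqrt{1-t}\,Y'$, where $Y'=\sqrt{1-t}\,s_J+z'$ and $z'$ is independent noise. Let $p_j$ be the density of $Y'$ given $J=j$. The pair $(J,J')$ is exchangeable given $Y_t$, so

$$\Delta\ge\tfrac12\,\mathbb E\int\big[(J-\hat J)^2p_J+(J'-\hat J)^2p_{J'}\big]\,dy'\ge\tfrac12\,\mathbb E\Big[(J-J')^2\,Q\Big(\frac{\sqrt{1-t}\,d}2\Big)\Big].$$

For $t\in\{t_0,t_1\}$ we have $(1-t)/8<1/10$, and hence $Q(\sqrt{1-t}\,d/2)\ge ce^{-d^2/10}$. Jensen's inequality gives

$$\mathbb E\log\max\{1,|J-J'|\}\le\frac{\mathsf m(t)}{10}+C.\tag{23}$$

*Step 2: An entropy bound.* Let $\Phi(n)$ be the maximum of $H(J\mid Y_{t_0})$ over distributions on $G$ supported within $n$ consecutive integers. We show that

$$\Phi(n)\le C\sqrt{\log n}.\tag{24}$$

Fix such an interval and split it into consecutive blocks of length $\lceil n^{0.95}\rceil$. Let $V,V'$ be the block indices of $J,J'$ at $t=t_0$.

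Choose the distribution of $J$ on the part of $G$ in this interval to maximize $H(V\mid Y_{t_0})$. By (22), $\mathsf m(t_0)\le9\log n$, so the left side of (23) is at most $0.9\log n+C$. For large $n$, Markov's inequality gives $\Pr(|V-V'|\le1)\ge0.04$. Since $V,V'$ are conditionally independent and identically distributed,
$$\Pr(V=V')\ge\tfrac13\Pr(|V-V'|\le1)\ge0.01.$$

Let $W$ be minus the logarithm of the posterior probability of the true block $V$. Then $\mathbb EW=H(V\mid Y_{t_0})$ and $\mathbb Ee^{-W}=\Pr(V=V')$. Hence

$$\Pr(W\le\log200)\ge1/200.\tag{25}$$

The derivative of $H(V\mid Y_{t_0})$ with respect to a positive prior mass at $j$ is $\mathbb E[W\mid J=j]$. At a maximizer, this value is the same for all $j$ in the support. Therefore $\operatorname{Var}W=\mathbb E[\operatorname{Var}(W\mid J)]$.

We bound this variance by the Gaussian Poincaré inequality, as is done for information densities in [16]:

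$$\operatorname{Var}W\le\mathbb E\|\nabla_zW\|^2=t_0\,\mathbb E\big\|\mathbb E[s_J\mid Y_{t_0},V]-\mathbb E[s_J\mid Y_{t_0}]\big\|^2\le t_0\,\mathsf m(t_0)\le2\log n.$$

By (25) and Chebyshev's inequality, $H(V\mid Y_{t_0})\le\log200+20\sqrt{\log n}$. This holds for the maximizer, and hence for every distribution on the part of $G$ in the interval. The chain rule gives
$$\Phi(n)\le\Phi(\lceil n^{0.95}\rceil)+C\sqrt{\log n}$$
for large $n$. Iterating, and using $\Phi(n)\le\log n$ for bounded $n$, proves (24).

*Step 3: The decoder.* Combine (22), (23), (24) and Markov's inequality. At $t=t_1$, every distribution on $G$ supported within $n\ge2$ consecutive integers satisfies

$$\Pr\big(|J-J'|>n^{1/4}\big)\le C/\sqrt{\log n}.\tag{26}$$

Let $n_k=m^{2^k}$ for $k\ge0$. Consider the nested partitions of the nonnegative integers into blocks of length $n_k$. The decoder starts with a block that contains all of $G$ and descends through the levels, using the same observation throughout. Given a block of length $n_{k+1}$, it samples $J'$ from the posterior for the uniform prior on the part of $G$ in that block. It then selects the block of length $n_k$ that contains $J'$.

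Suppose that this stage is supplied with the correct block. It can fail only if $|J-J'|>\sqrt{n_k}=n_{k+1}^{1/4}$, or if $J$ is within $\sqrt{n_k}$ of another block of length $n_k$. At most $4N/\sqrt{n_k}$ indices have the latter property.

If the final output is wrong, then some stage fails when supplied with the correct block. By (26) and the union bound, the sum of the error probabilities over $j\in G$ is at most

$$N\sum_{k\ge0}\Big(\frac C{\sqrt{2^k\log m}}+\frac4{\sqrt{n_k}}\Big)\le\frac{CN}{\sqrt{\log m}}.\qquad∎$$
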